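\documentclass[11pt]{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm, enumerate, mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\EEnd}{\mathscr{E}nd}
\newcommand{\p}{\mathbf P}
\newcommand{\ppp}{\mathbb P}
\newcommand{\G}{\mathbf G}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cok}{Cok}
\DeclareMathOperator{\HH}{H}
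\DeclareMathOperator{\hh}{h}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Proj}{Proj}
\numberwithin{equation}{section}

\begin{document}

\title{Pl\"ucker matrices and Palatini scrolls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Faenzi and Fania on the Hilbert scheme of Palatini scrolls in $\p^{2k-1}$. The skew-symmetric matrix of linear forms defining such a scroll is recovered by inverting the matrix of Pl\"ucker coordinates of its ruling. The same formula applies to first-order deformations of the scroll, and to rank-$2$ bundles on plane curves.
\end{abstract}

\maketitle

\section{Introduction}

Let $U$ and $V$ be vector spaces of dimensions $m$ and $2k$ over a field $\kk$. Since $\HH^0(\p(V),\Omega_{\p(V)}(2))=\wedge^2V^*$, an injective map $\phi:U\to\wedge^2V^*$ gives a morphism $U\otimes\OO_{\p(V)}\to\Omega_{\p(V)}(2)$. For general $\phi$, its degeneracy locus $X_\phi$ is called a \emph{Palatini scroll}. Write $\cH_m(V)$ for the union of the components of the Hilbert scheme of $\p(V)$ that contain the general $X_\phi$. The scroll depends only on the image of $\phi$, so there is a rational map
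\[
\rho:\G(m,\wedge^2V^*)\dashrightarrow\cH_m(V),\qquad [\phi]\mapsto X_\phi .
\]

The scrolls in $\p^5$ go back to Palatini and Fano; see \cite{Ott} for a modern account. In that space, $\rho$ is birational for $m=4$ by \cite{FM}, and has degree $4$ for $m=3$ by \cite{BM}. Faenzi and Fania \cite{FF} obtained the following general result, of which we give a new proof.

\begin{theorem*}
\leavevmode
\begin{enumerate}[A)]
\item Let $m\geq4$ and $k\geq m-1$; in characteristic $3$, assume $(m,k)\neq(4,4)$. Then $\rho$ is birational, and $\cH_m(V)$ is generically smooth of dimension $m(k(2k-1)-m)$.
\item Let $m=3$ and $k\geq4$. Then $\rho$ is generically injective. Its image is dense in the closed subvariety of $\cH_3(V)$ whose general point is a scroll $\ppp(\cE)$, where $\cE$ is a general stable rank-$2$ bundle of determinant $\OO_Y(k-1)$ on a general plane curve $Y$ of degree $k$.
\end{enumerate}
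\end{theorem*}

\begin{remark}
The characteristic is not specified in \cite{FF}. The one case left out above has to be left out: we show at the end of the paper that the statement is false there.
\end{remark}

We know of two earlier proofs. In \cite{FF}, the sections of the normal bundle are counted by means of a sheaf studied by Mohan Kumar, Rao and Ravindra, with additional arguments for $(m,k)=(4,4)$ and $(5,5)$. Injectivity comes from a separate chain of vanishing results for the kernel and the image of the transpose of $\phi$. Tanturri \cite{Tan} computes the relevant cohomology from a Koszul complex on $\p(U)\times\p(V)$, using Bott's formula and the Kempf--Lascoux--Weyman method. He works in characteristic zero, and also treats singular degeneracy loci and odd-dimensional $V$, which we do not consider.

Here these computations are replaced by one formula. View $\phi$ as a skew-symmetric matrix $M$ of linear forms on $\p(U)$, with pfaffian $f$. The scroll is ruled over the hypersurface $f=0$. The Pl\"ucker coordinates of its lines form a skew-symmetric matrix $N$ of forms of degree $k-1$, and
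\begin{equation}\label{inverse}
M=fN^{-1}.
\end{equation}
The right-hand side can be read off from the scroll, so $\rho$ is generically injective. For $m\geq4$ it can also be read off from any first-order deformation of the scroll, and the Pl\"ucker relations force it to remain a matrix of linear forms. So $d\rho$ is surjective. In characteristic zero, this step needs only the cohomology of line bundles on a hypersurface.

On plane curves, formula \eqref{inverse} is the pfaffian version of Dixon's method \cite{Dix}, developed by Buckley and Ko\v sir \cite[\S3]{BK}; Section \ref{sec:inverse} adapts their argument. Our contribution is to apply it to deformations of the scroll and to the injectivity of $\rho$. The way we recover the embedding of the base in $\p(U)$, from the canonical class of the scroll, follows \cite{FF}.

\section{Basic constructions}

This section collects standard facts on the scroll and its base; compare \cite[\S2]{FF} and \cite[\S2]{Tan}. The theorem can be checked after extending the field, so we take $\kk$ algebraically closed. Throughout, $k\geq3$ and $3\leq m\leq k+1$. Skew-symmetric matrices have zero diagonal, and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. We write $\p(V)$ for the space of lines in $V$, and set $\ppp(\cE)=\Proj\Sym\cE$ and $S=\Sym U^*$.

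\subsection{Skew-symmetric forms and Pl\"ucker matrices}

Fix a basis $x_1,\dots,x_{2k}$ of $V^*$.

\begin{definition}
Let $\cE$ be a rank-$2$ quotient bundle of $V^*\otimes\OO$ on some scheme. Its \emph{Pl\"ucker matrix} is the skew-symmetric matrix $(x_i\wedge x_j)$ of sections of $\det\cE$.
\end{definition}

Locally this matrix is $v\wedge w$, for a frame $v,w$ of $\cE^*\subset V\otimes\OO$. Hence its columns span $\cE^*$, and its $4\times4$ pfaffians vanish.

Given $\phi$, let $M(u)=\phi(u):V\to V^*$ be the associated matrix of linear forms. Suppose that $f=\Pf M\in S_k$ is nonzero. The pfaffian adjoint $N=fM^{-1}$ is a skew-symmetric matrix with entries in $S_{k-1}$. Let $Y\subset\p(U)$ be the hypersurface $f=0$, and let $Y^\circ\subset Y$ be the open set where $M$ has corank $2$. Consider the incidence scheme
\[
Z=\{(u,v): M(u)v=0\}\subset\p(U)\times\p(V),
\]
with its projections $p$ to $\p(U)$ and $q$ to $\p(V)$.

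Near a point of $Y^\circ$, the matrix $M$ is congruent to $fJ\oplus M_1$ with $M_1$ invertible, and $N$ becomes $J^{-1}\oplus fM_1^{-1}$. This normal form shows the following.
\begin{itemize}
\item The sheaf $\cE=\cok(M)|_{Y^\circ}$ is a rank-$2$ quotient bundle of $V^*\otimes\OO_{Y^\circ}$, with $\cE^*=\ker(M|_{Y^\circ})$.
\item The part of $Z$ lying over $Y^\circ$ is $\ppp(\cE)$, as a scheme.
\item The matrix $N$ is a nowhere vanishing section of $(\wedge^2\cE^*)(k-1)$. It thus identifies $\det\cE$ with $\OO_{Y^\circ}(k-1)$, and is the Pl\"ucker matrix of $\cE$.
\end{itemize}

\subsection{General skew-symmetric forms}

\begin{lemma}\label{general}
There is a dense open $\GL(V)$-invariant subset $\cU$ of $\G(m,\wedge^2V^*)$ on which $\rho$ is a morphism and the following hold.
\begin{enumerate}[(1)]
\item The scheme $Y^\circ$ is smooth, and $Y\setminus Y^\circ$ has codimension at least $5$ in $Y$. In particular the hypersurface $Y$ is integral, and it is smooth if $m\leq6$.
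\item The scheme $X=X_\phi$ is an integral local complete intersection of dimension $m-1$, and $q:Z\to X$ is an isomorphism.
\item Identifying $X$ with $Z$, we have $\omega_X(2)\cong p^*\OO_Y(2k-m-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Forms of corank $2c$ have codimension $c(2c-1)$ in $\wedge^2V^*$, and those of corank $2$ are smooth points of the pfaffian hypersurface. So (1) follows from Bertini's theorem for linear sections. Moreover, for general $\phi$, the part of $Z$ over the corank $2c$ locus has dimension at most $m-1-(c-1)(2c-1)$.

Now $Z$ is the zero scheme of a section of the bundle $\OO_{\p(U)}(1)\boxtimes\Omega_{\p(V)}(2)$, of rank $2k-1$ and determinant $\OO(2k-1,2k-2)$. All its components therefore have dimension at least $m-1$, and so $\ppp(\cE)$ is dense in $Z$. Thus $Z$ is an irreducible, generically smooth local complete intersection, hence integral. Adjunction gives $\omega_Z\cong\OO_Z(2k-m-1,-2)$.

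For $v\neq0$, the linear map sending $\phi$ to $M(\cdot)v\in\Hom(U,v^\perp)$ is surjective. The maps of rank at most $m-2$ have codimension $2(2k-m+1)>\dim\p(V)$. So a general morphism $U\otimes\OO_{\p(V)}\to\Omega_{\p(V)}(2)$ has rank at least $m-1$ everywhere. In suitable local frames it is the direct sum of an identity matrix of size $m-1$ and a column $(g_1,\dots,g_{2k-m})$. Then $X$ has equations $g_i=0$, and $Z$ has equations $g_i=0$, $u_1=\dots=u_{m-1}=0$. This proves (2) and (3).

The same local description holds as $\phi$ varies. The family of the $X_\phi$ is thus a relative local complete intersection, hence flat. Finally, all these properties are invariant under $\GL(V)$.
\end{proof}

Let $[\phi]\in\cU$. Since $Y$ is Cohen--Macaulay, removing a closed subset of codimension at least $3$ does not change $\HH^0$ or $\HH^1$ of a vector bundle. The usual cohomology of a hypersurface therefore gives, for all $t$:
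\begin{align}
\label{H0} \HH^0(Y^\circ,\OO(t))&=(S/f)_t,\\
\label{H1} \HH^1(Y^\circ,\OO(t))&=0\qquad\text{if $m\geq4$.}
\end{align}
By \eqref{H0} for $t=0$ and $t=k-1$, the subbundle $\cE^*\subset V\otimes\OO_{Y^\circ}$ determines the matrix of polynomials $N$ up to a nonzero scalar.

\section{The inverse of a Pl\"ucker matrix}\label{sec:inverse}

The goal of this section is to show that the Pl\"ucker relations make the right-hand side of \eqref{inverse} linear. We need this over $\kk$, and over the dual numbers $\kk[\eps]$, where $\eps^2=0$. A bar denotes reduction modulo $\eps$.

\begin{lemma}\label{dixon}
Let $A$ be $\kk$ or $\kk[\eps]$. Let $f\in A\otimes S_k$, with $\bar f$ irreducible. Let $N$ be a skew-symmetric matrix of size $2k$ with entries in $A\otimes S_{k-1}$. Assume that $\Pf\bar N\neq0$, and that $f$ divides the $4\times4$ pfaffians of $N$. Then $fN^{-1}$ is a skew-symmetric matrix of linear forms, and $\Pf\bar N$ is a scalar multiple of $\bar f^{k-1}$.
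\end{lemma}

\begin{proof}
The matrix $fN^{-1}$ is skew-symmetric, and its entries are homogeneous elements of degree $1$ of $A\otimes\operatorname{Frac}(S)$. We must show that they have no poles, that is, that they lie in the local ring $A\otimes S_{(h)}$ for each irreducible $h\in S$.

Take first $h=\bar f$. Some entry of $\bar N$ is nonzero, and it is prime to $\bar f$ for degree reasons. So over our local ring $N$ is congruent to $J\oplus N_1$. The entries of $N_1$ are $4\times4$ pfaffians of this matrix, hence $N_1=fN_2$. It follows that
\[
\Pf N=(\text{unit})\cdot f^{k-1}\Pf N_2 .
\]
The nonzero form $\Pf\bar N$ is thus divisible by $\bar f^{k-1}$. Both have degree $k(k-1)$, so they are proportional. Therefore $\Pf N_2$ is a unit, and $fN^{-1}$, being congruent to $fJ^{-1}\oplus N_2^{-1}$, has no pole along $\bar f$.

Any other $h$ is prime to $\Pf\bar N$, so $N$ is invertible over $A\otimes S_{(h)}$.
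\end{proof}

A first consequence is the known description of pfaffian plane curves \cite[Proposition 5.1]{Bea}. We include the proof, which is that of \cite[\S3]{BK}.

\begin{lemma}\label{curves}
Let $m=3$, and let $Y\subset\p(U)$ be a smooth curve of degree $k$, with equation $f$. Let $\cE$ be a rank-$2$ bundle on $Y$ with $\det\cE\cong\OO_Y(k-1)$ and $\HH^0(\cE(-1))=0$. Then $\cE$ is globally generated and $\hh^0(\cE)=2k$. Choose any isomorphism $V^*\cong\HH^0(\cE)$, and let $N$ be the Pl\"ucker matrix. Then $fN^{-1}$ is a skew-symmetric matrix of linear forms, with pfaffian curve $Y$ and cokernel $\cE$.
\end{lemma}

\begin{proof}
By Riemann--Roch, $\HH^1(\cE(-1))=0$ as well. So $\HH^0(\cE)\to\HH^0(\cE|_{\ell\cap Y})$ is bijective for every line $\ell$, which proves the first assertion. The entries of $N$ lie in $\HH^0(\OO_Y(k-1))=S_{k-1}$.

Choose $\ell$ meeting $Y$ in distinct points $[y_1],\dots,[y_k]$. Then $V=\bigoplus_i\cE^*_{y_i}$, and $N(y_i)$ spans $\wedge^2\cE^*_{y_i}$. For $[u]\in\ell\setminus Y$, Lagrange interpolation gives $N(u)=\sum_i c_iN(y_i)$ with all $c_i\neq0$. So $N(u)$ is invertible.

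By Lemma \ref{dixon}, the matrix $M=fN^{-1}$ is linear, and $\Pf M=\pm f^k/\Pf N$ is proportional to $f$. The pfaffian adjoint of $M$ is then proportional to $N$, which vanishes nowhere on $Y$. So $M$ has corank $2$ along $Y$, with kernel $\cE^*$ and cokernel $\cE$.
\end{proof}

\section{Sections of the normal bundle}

Let $[\phi]\in\cU$, and let $\cN$ be the normal bundle of $X=X_\phi$ in $\p(V)$. Its sections correspond to the first-order deformations of $X$ in $\p(V)$. We show that they all come from deformations of $\phi$. The idea is to deform $f$ and $N$ together with $X$, and then to apply Lemma \ref{dixon}.

\begin{theorem}\label{tangent}
Let $m\geq4$; in characteristic $3$, assume $(m,k)\neq(4,4)$. Then the differential $d\rho:T_{[\phi]}\,\cU\to\HH^0(X,\cN)$ is surjective.
\end{theorem}

\begin{proof}
Set $A=\kk[\eps]$, and let $\wt X\subset\p(V)_A$ be a flat deformation of $X$. Let $\wt X^\circ$ be its open subscheme supported on $X^\circ=\ppp(\cE)$.

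\smallskip
\emph{Step 1: the ruling deforms.} This is the standard descent of deformations along a map with $R^1p_*\OO=0$. Regard $p$ as a continuous map $\wt X^\circ\to Y^\circ$. Since $X^\circ$ is a $\p^1$-bundle, for $t=0,1$ the sequence
\[
0\to\OO_{X^\circ}(t)\xrightarrow{\ \eps\ }\OO_{\wt X^\circ}(t)\to\OO_{X^\circ}(t)\to0
\]
remains exact after applying $p_*$. For $t=0$, this says that $\wt Y=(Y^\circ,p_*\OO_{\wt X^\circ})$ is a flat deformation of $Y^\circ$ over $A$. It comes with a morphism $\wt p:\wt X^\circ\to\wt Y$. For $t=1$, it says that $\wt\cE=p_*\OO_{\wt X^\circ}(1)$ is a rank-$2$ bundle on $\wt Y$ lifting $\cE$. By Nakayama's lemma $\wt\cE$ is a quotient of $V^*\otimes\OO_{\wt Y}$, and by construction
\begin{equation}\label{taut}
\OO_{\wt X^\circ}(-1)\subset\wt p^{\,*}\wt\cE^*\subset V\otimes\OO_{\wt X^\circ}.
\end{equation}

\smallskip
\emph{Step 2: the hyperplane bundle of the base deforms.} By \eqref{H1}, the sequence $0\to\OO_{Y^\circ}\to\OO_{\wt Y}^\times\to\OO_{Y^\circ}^\times\to1$ gives an exact sequence of groups
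\[
0\to\Pic\wt Y\to\Pic Y^\circ\to\HH^2(Y^\circ,\OO).
\]
The bundle $\OO(k-1)$ lifts to $\det\wt\cE$, and the last group is a $\kk$-vector space. So $\OO(1)$ lifts to $\wt Y$, provided $k-1\neq0$ in $\kk$.

If $k-1=0$ in $\kk$, then $(m,k)\neq(4,4)$ by hypothesis. In this case the Euler sequence gives $\HH^1(\cT_{\p(U)})=\HH^2(\cT_{\p(U)}(-k))=0$, whence $\HH^1(Y^\circ,\cT_{\p(U)}|_{Y^\circ})=0$. The inclusion $Y^\circ\to\p(U)$ therefore extends to $\wt Y$, and again $\OO(1)$ lifts.

Call the lift $\sL$. Since $\Pic\wt Y\to\Pic Y^\circ$ is injective, we have $\det\wt\cE\cong\sL^{k-1}$.

\smallskip
\emph{Step 3: the equation of the base deforms.} Set $R=\bigoplus_{t\geq0}\HH^0(\wt Y,\sL^t)$. By \eqref{H0} and \eqref{H1}, there is an exact sequence
\[
0\to S/f\xrightarrow{\ \eps\ }R\to S/f\to0 .
\]
Lift the coordinates of $\p(U)$ to sections $\wt u=(\wt u_1,\dots,\wt u_m)$ of $\sL$. Then $f(\wt u)=\eps g(\wt u)$ for some $g\in S_k$; put $\wt f=f-\eps g$. The ring $(A\otimes S)/\wt f$ maps to $R$, and it fits into the same exact sequence. Hence $R=(A\otimes S)/\wt f$.

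\smallskip
\emph{Step 4: the matrix deforms.} The Pl\"ucker matrix $\wt N$ of $\wt\cE$ has entries in $R_{k-1}=A\otimes S_{k-1}$. After rescaling, it reduces to $N$ modulo $\eps$. Its $4\times4$ pfaffians vanish in $R$, so they are divisible by $\wt f$. By Lemma \ref{dixon},
\[
\wt M=\wt f\,\wt N^{-1}
\]
is a skew-symmetric matrix of linear forms over $A$. It reduces to $M$, so it defines a first-order deformation $\wt\phi$ of $\phi$.

On $\wt Y$ we have $\wt M\wt N=0$, so $\wt M(\wt u)$ annihilates $\wt\cE^*$. By \eqref{taut}, the equation $\wt M(\wt u)v=0$ holds on $\wt X^\circ$, where $v$ is the vector of coordinates of $\p(V)$. As $\wt u$ vanishes nowhere, the maximal minors of $\wt M(\cdot)v$ vanish on $\wt X^\circ$. In other words, $\wt X^\circ\subset X_{\wt\phi}$.

Both $\wt X$ and $X_{\wt\phi}$ are flat deformations of $X$, so this inclusion forces them to agree along $X^\circ$. The corresponding sections of $\cN$ then agree on a dense open subset of the integral scheme $X$. Hence $\wt X=X_{\wt\phi}$.
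\end{proof}

\section{Injectivity and image of the map $\rho$}

It remains to recover $f$ and $N$ from the scroll itself. As in \cite{FF}, we use two classical facts on hypersurfaces, both valid in every characteristic.
\begin{enumerate}[(i)]
\item (Lefschetz.) The Picard group of a smooth surface in $\p^3$, or of any hypersurface in $\p^r$ with $r\geq4$, is torsion-free. See \cite[Exp.~XI, Th\'eor\`eme 1.8]{SGA7} and \cite[Exp.~XII, Corollaire 3.7]{SGA2}.
\item (M.~Noether.) On a smooth plane curve of degree $k\geq4$, the only line bundle of degree $k$ with $\hh^0\geq3$ is $\OO(1)$. See \cite[Theorem 2.1]{Har}.
\end{enumerate}

\begin{lemma}\label{injective}
If $(m,k)\neq(3,3)$, then $\rho$ is injective on $\cU$.
\end{lemma}

\begin{proof}
Set $a=2k-m-1\geq k-2>0$. By Lemma \ref{general} and \eqref{H0}, we have
\[
\bigoplus_{t\geq0}\HH^0\bigl(X,\omega_X(2)^{\otimes t}\bigr)=\bigoplus_{t\geq0}(S/f)_{at}.
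\]
Taking $\Proj$, we see that $X\subset\p(V)$ determines the map $p:X\to Y$ and the bundle $\OO_Y(a)$, up to isomorphism.

Suppose now that $X_\phi=X_{\phi'}$, and mark with a prime the objects attached to $\phi'$. We obtain an isomorphism $\sigma:Y\to Y'$ with $p'=\sigma p$ and $\sigma^*\OO_{Y'}(a)\cong\OO_Y(a)$. Then $\sigma^*\OO_{Y'}(1)\cong\OO_Y(1)$, by (i) if $m\geq4$ and by (ii) if $m=3$. So $\sigma$ is induced by an element of $\GL(U)$. Composing $\phi'$ with this element does not change $[\phi']$, and makes $Y'=Y$ and $p'=p$.

The fibre of $p$ over $u$ is $\p(\ker M(u))$. Hence $\phi$ and $\phi'$ have the same $Y^\circ$ and the same subbundle $\cE^*\subset V\otimes\OO_{Y^\circ}$. Thus $N'$ is proportional to $N$, and $f'$ to $f$. By \eqref{inverse}, $M'$ is proportional to $M$.
\end{proof}

\begin{proof}[Proof of the main theorem]
A) Let $[\phi]\in\cU$ and $d=\dim\cU=m(k(2k-1)-m)$. By Lemma \ref{injective}, the Hilbert scheme has dimension at least $d$ at $X_\phi$. By Theorem \ref{tangent}, its tangent space there has dimension at most $d$. So it is smooth of dimension $d$ at $X_\phi$, and $d\rho$ is bijective. The morphism $\rho|_{\cU}$ is thus \'etale and injective, hence an open immersion. The closure of its image is the only component of the Hilbert scheme through $X_\phi$, and so it equals $\cH_m(V)$.

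B) Generic injectivity is Lemma \ref{injective}. To describe the image, consider the pairs $(Y,\cE)$ formed by a smooth plane curve of degree $k$ and a rank-$2$ bundle of determinant $\OO_Y(k-1)$. They form an irreducible family. Indeed, for $t\gg0$ the bundle $\cE(t)$ has a nowhere vanishing section, so $\cE$ is an extension of $\OO_Y(k-1+t)$ by $\OO_Y(-t)$. One value of $t$ serves for any bounded family of pairs, and these extensions are parametrized by a vector bundle over the space of smooth curves. Stability is an open condition on pairs, and it is nonempty because the genus is at least $2$.

The pairs coming from $\cU$ satisfy $\HH^0(\cE(-1))=0$, in view of the resolution
\begin{equation}\label{resolution}
0\to V\otimes\OO_{\p(U)}(-1)\xrightarrow{\ M\ }V^*\otimes\OO_{\p(U)}\to\cE\to0 .
\end{equation}
On the open set of pairs with this vanishing, Lemma \ref{curves} gives a matrix $fN^{-1}$ which depends algebraically on the pair and on the isomorphism $V^*\cong\HH^0(\cE)$. By \eqref{inverse}, the pair comes from $\cU$ if and only if this matrix defines a point of $\cU$. The choice of isomorphism is irrelevant here, since $\cU$ is $\GL(V)$-invariant.

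So the pairs coming from $\cU$ form a nonempty open subset of an irreducible family. Hence a general stable pair comes from $\cU$, and the pair of a general $\phi$ is a general stable pair. Since $\rho(\cU)$ consists of the scrolls $\ppp(\cE)$ of these pairs, embedded by all isomorphisms $V^*\cong\HH^0(\cE)$, the proof is complete.
\end{proof}

We close by justifying the exception in the statement. This is not used above.

\begin{remark}
Part A) fails for $m=k=4$ in characteristic $3$. Let $[\phi]\in\cU$, so that $Y$ is a smooth quartic surface, and set $\cQ=(V\otimes\OO_Y)/\cE^*$. The normal bundle sequence of $X$, taken modulo $\cT_{X/Y}$, reads $0\to p^*\cT_Y\to p^*\cQ\otimes\OO_X(1)\to\cN\to0$. So we have exact sequences
\begin{gather*}
0\to\cT_Y\to\cE\otimes\cQ\to p_*\cN\to0,\\
0\to\EEnd(\cE)\to V\otimes\cE\to\cE\otimes\cQ\to0 .
\end{gather*}
By \eqref{resolution}, the bundle $\cE$ has $\hh^0=8$ and no higher cohomology. It follows that $\HH^2(p_*\cN)=0$ and $\HH^1(\cE\otimes\cQ)\cong\HH^2(\EEnd(\cE))$. Riemann--Roch gives $c_2(\cE)=14$, $\chi(\EEnd(\cE))=-12$ and $\chi(\cT_Y)=-20$. Hence $\chi(p_*\cN)=64+12+20=96$.

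Up to sign, the resulting map $\HH^1(\cT_Y)\to\HH^2(\EEnd(\cE))$ sends a first-order deformation of $Y$ to the obstruction to lifting $\cE$. The trace of this class is the obstruction to lifting $\det\cE=\OO_Y(3)$, which is zero in characteristic $3$. But the trace maps $\HH^2(\EEnd(\cE))$ onto $\HH^2(\OO_Y)\neq0$. So the first map is not surjective, and $\HH^1(p_*\cN)\neq0$. We conclude that $\hh^0(X,\cN)>96=\dim\cU$ at every point of $\rho(\cU)$, which is incompatible with A).
\end{remark}

\end{document}
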